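\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Invariance of the congruence and branch kernels]{On the invariance of the congruence and branch kernels of a branch group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\St}{Stab}
\DeclareMathOperator{\rst}{rist}
\newcommand{\N}{\mathrm{N}_G}
\newcommand{\R}{\mathrm{R}_G}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Garrido's theorem that the congruence and branch kernels of a branch group are the same for all of its branch actions.
The proof compares two actions directly, by means of a single commutator.
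We also recover the description of the corresponding topologies by the structure graph.
\end{abstract}

\maketitle

\section{Introduction}

Branch groups include many well-known groups of automorphisms of rooted trees, such as the first Grigorchuk group and the Gupta--Sidki groups (see \cite{BGS}).
They are defined by the existence of a certain kind of action, and one group has many such actions.
So whenever an object is constructed from the tree, one has to ask whether it is an invariant of the group.

Let $T$ be a rooted tree in which, for each $n\geq0$, all vertices of the \emph{$n$th layer} (those at distance $n$ from the root) have the same finite number of children, at least two.
Write $T_v$ for the subtree formed by a vertex $v$ and its descendants.
Suppose that a group $G$ acts faithfully on $T$, fixing the root.
We denote by $\St(v)$ the stabilizer of $v$ in $G$ and by $\rst(v)$ its \emph{rigid stabilizer}, the pointwise stabilizer of $T\setminus T_v$.
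As $v$ runs through the $n$th layer, the groups $\St(v)$ intersect in a normal subgroup $\St_T(n)$, and the groups $\rst(v)$ generate a normal subgroup $\rst_T(n)$, which is their direct product.
We have a \emph{branch action}, and $G$ is a \emph{branch group}, if $G$ is transitive on every layer and every $\rst_T(n)$ has finite index.

Such an action gives two quotients of the profinite completion $\widehat G$:
$$\widehat G\longrightarrow \widetilde G=\varprojlim G/\rst_T(n)\longrightarrow \overline G=\varprojlim G/\St_T(n).$$
The kernels of the first map, the second map and their composite are called the \emph{branch}, \emph{rigid} and \emph{congruence kernels}, respectively.
Their computation is the congruence subgroup problem for branch groups, as formulated by Bartholdi, Siegenthaler and Zalesskii in \cite{BSZ}.
These authors asked whether the kernels can change with the action, and obtained partial results.
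Garrido settled the question with the following two theorems.

\begin{mainthm}[\cite{Garrido}]\label{congruence}
Any two branch actions of a group have the same congruence kernel.
\end{mainthm}

\begin{mainthm}[\cite{Garrido}]\label{branch}
Any two branch actions of a group have the same branch kernel.
\end{mainthm}

The rigid kernel is the quotient of the congruence kernel by the branch kernel, so it is an invariant too.

We know of two approaches to these theorems.
That of \cite{Garrido} builds on work of Wilson \cite{Wilson} and Hardy \cite{Hardy} and embeds both trees in the \emph{structure graph} of $G$.
The construction of this graph in \cite{Garrido} uses Grigorchuk's theorem on normal subgroups (\cite[Theorem 4]{Grigorchuk}), the absence of non-trivial virtually soluble subgroups with finitely many conjugates, and an analysis of centralizers based on results of Fitting and Dicman.
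The invariance of the congruence topology was extended to weakly branch groups in \cite[Theorem 6.5]{Thesis}, and the structure graph in \cite{Farina}.

The other approach is to invoke the reconstruction theorem of Rubin \cite{Rubin}, or that of Lavreniuk and Nekrashevych \cite{LN}, which provides an equivariant homeomorphism between the boundaries of the two trees.
The layers can then be compared by compactness, as in the proof of \cite[Theorem 5.2]{Martino}.
Here the work lies in producing the homeomorphism.
The short proof of Rubin's theorem in \cite{BEM} does this with an algebraic substitute for disjointness of supports and a space of ultrafilters;
it can also be done with confined subgroups (\cite{LBMB}) or with the structure lattice (\cite{FG}).
(For the contents of \cite{Thesis,Hardy,LN} we rely on the accounts in \cite{Farina,Garrido,Martino}.)

We deduce both theorems at once from the following statement, whose proof uses nothing beyond the definitions above.

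\begin{mainthm}\label{layers}
Suppose that $G$ has branch actions on $S$ and on $T$.
If $\rst_S(n)$ acts non-trivially on the $m$th layer of $T$, then
$$\St_T(m)\leq\St_S(n)\quad\text{and}\quad\rst_T(m)\leq\rst_S(n).$$
\end{mainthm}

The only step of substance is Proposition~\ref{key} in Section~\ref{two trees}.
Its conclusion can be extracted from the theory in \cite{Garrido} (Lemma 2.7, Proposition 3.4 and the proof of Proposition 3.2); our contribution is the direct argument.
The point is that a rigid stabilizer in one tree, being infinite, has a non-trivial element fixing any prescribed vertex of the other tree.
One commutator with such an element replaces both the structure theory and the reconstruction of the boundary.

Theorems~\ref{congruence}--\ref{layers} follow in a few lines at the start of Section~\ref{kernels}.
The rest of that section, on which they do not depend, recovers the further result of \cite{Garrido} that the structure graph determines the two topologies.

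\section{Rigid stabilizers in two trees}\label{two trees}

\noindent\textbf{Notation.}
Groups act on the right, $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.
The normalizer and the normal closure of $H\leq G$ are written $\N(H)$ and $H^G$.
From now on $G$ has branch actions on $S$ and $T$.
We regard the two vertex sets as disjoint, so that $\St(v)$ and $\rst(v)$ refer to whichever tree contains $v$.
Note that $\rst(v)^g=\rst(v^g)$, and that $\St(v)$ has finite index in $G$.
\medskip

We first record three standard facts, which of course also hold for $S$.

\begin{lem}\label{basic}
Let $v\in T$ and $g\in G$.
\begin{enumerate}[leftmargin=2em,label=\textup{(\roman*)}]
\item\label{fix} If $g$ fixes $T_v$ pointwise, then $g$ centralizes $\rst(v)$.
\item\label{move} If $g$ moves $v$, then $\rst(v)\cap\rst(v)^g=1$; in particular, $g$ commutes with no non-trivial element of $\rst(v)$.
\item\label{inf} Every finite index subgroup of $G$ meets $\rst(v)$ non-trivially.
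\end{enumerate}
\end{lem}

\begin{proof}
The action is faithful, so \ref{fix} holds because permutations with disjoint supports commute, and \ref{move} because $T_v$ and $T_{v^g}$ are disjoint.
As $G$ is transitive on arbitrarily large layers, it is infinite, and hence so is each $\rst_T(n)$.
If $v$ lies in the $n$th layer, then $\rst_T(n)$ is a direct product of finitely many conjugates of $\rst(v)$.
Thus $\rst(v)$ is infinite, which gives \ref{inf}.
\end{proof}

In a single tree, a vertex moved by $\rst(u)$ is a descendant of $u$, so its stabilizer and rigid stabilizer are contained in those of $u$.
The same inclusions hold between different trees.

\begin{prop}\label{key}
Let $u\in S$ and $v\in T$, and suppose that some $a\in\rst(u)$ moves $v$.
Then $\St(v)\leq\St(u)$ and $\rst(v)\leq\rst(u)$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{claim}
\rst(v)\cap\St(u)\leq\rst(u).\tag{$*$}
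\end{equation}
If not, some $b\in\rst(v)\cap\St(u)$ moves a vertex $w\in S\setminus S_u$.
Since $b$ fixes the ancestors of $u$, the subtrees $S_w$ and $S_u$ are disjoint.
Use Lemma~\ref{basic}\ref{inf} to choose $1\neq c\in\rst(w)\cap\St(v)$.
The commutator $[b,c]$
\begin{itemize}[leftmargin=2em]
\item is non-trivial, by Lemma~\ref{basic}\ref{move}, because $b$ moves $w$;
\item lies in $\rst(v)$, because $b$ does and $c$ fixes $v$;
\item fixes $S_u$ pointwise, because $c$ does and $b$ preserves $S_u$.
\end{itemize}
By Lemma~\ref{basic}\ref{fix}, it is therefore a non-trivial element of $\rst(v)$ that commutes with $a$.
As $a$ moves $v$, this contradicts Lemma~\ref{basic}\ref{move} and proves the claim.

Let $u$ lie in the $n$th layer and put $K=\rst(v)\cap\St_S(n)$.
Then $K\neq1$ by Lemma~\ref{basic}\ref{inf}, and $K\leq\rst(u)$ by \eqref{claim}.
Any $g\in\St(v)$ normalizes $K$, so $K\leq\rst(u)\cap\rst(u)^g$, and $g$ fixes $u$ by Lemma~\ref{basic}\ref{move}.
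Hence $\St(v)\leq\St(u)$.
In particular $\rst(v)\leq\St(u)$, and \eqref{claim} now reads $\rst(v)\leq\rst(u)$.
\end{proof}

Taking commutators with elements of small support is a familiar device (compare \cite{BEM,Grigorchuk}).
The way in which $K$ is used in the last paragraph is modelled on an argument for basal subgroups in \cite[Lemma 2.7]{Garrido}, attributed there to \cite{Wilson}.

\section{The congruence and branch kernels}\label{kernels}

\subsection*{Independence of the action}
It remains to pass from vertices to layers.

\begin{proof}[Proof of Theorem~\ref{layers}]
By hypothesis there are $u$ in the $n$th layer of $S$ and $v$ in the $m$th layer of $T$ such that an element of $\rst(u)$ moves $v$.
Proposition~\ref{key} and transitivity on layers give
\begin{gather*}
\St_T(m)=\bigcap_{g\in G}\St(v)^g\leq\bigcap_{g\in G}\St(u)^g=\St_S(n),\\
\rst_T(m)=\rst(v)^G\leq\rst(u)^G=\rst_S(n).\qedhere
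\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{congruence} and~\ref{branch}]
Each $\rst_S(n)$ is non-trivial, so it acts non-trivially on some layer of $T$.
By Theorem~\ref{layers}, each $\St_S(n)$ contains some $\St_T(m)$ and each $\rst_S(n)$ contains some $\rst_T(m)$.
The same holds with $S$ and $T$ interchanged.
The congruence kernel for $T$ is the intersection of the closures in $\widehat G$ of the groups $\St_T(m)$, and the branch kernel is the corresponding intersection for the groups $\rst_T(m)$.
So both kernels are the same as for $S$.
\end{proof}

The groups $\St_T(n)$ and $\rst_T(n)$ form bases at the identity for the \emph{congruence topology} and the \emph{branch topology}, respectively, and we have just shown that neither topology depends on the action.
For this, the finiteness of the index of $\rst_T(n)$ served only to make the groups $\rst(v)$ infinite.
Thus Theorem~\ref{layers} and the invariance of both topologies hold, with the same proofs, for \emph{weakly branch} actions: faithful actions that are transitive on layers and have all rigid stabilizers infinite.

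\subsection*{The structure graph}
A subgroup $A\leq G$ is \emph{basal} if it has finitely many conjugates and $A^G$ is their direct product.
For a non-trivial basal subgroup $A$, let $\R(A)$ be the intersection of the groups $\N(B)$ over all basal $B$ with $A\cap B=1$.
The vertices of the structure graph are equivalence classes of non-trivial basal subgroups $A$, and the two topologies attached to it in \cite{Garrido} are those defined by the subgroups $\bigcap_{g\in G}\N(A)^g$ and by the subgroups $\R(A)^G$.
To identify these topologies we need neither the equivalence relation nor the edges, but only the next lemma.
Its proof uses the classical double commutator identity, as in \cite[Theorem 4]{Grigorchuk} and \cite[Proposition 3.2]{Garrido}.

\begin{lem}\label{meet}
Let $A,B\leq G$ have finitely many conjugates.
If some $v\in T$ is fixed by neither $A$ nor $B$, then $A\cap B\neq1$.
\end{lem}

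\begin{proof}
The subgroup $N=\N(A)\cap\N(B)$ has finite index.
By Lemma~\ref{basic} we may choose $1\neq h\in\rst(v)\cap N$, a vertex $w\in T_v$ moved by $h$, and $1\neq k\in\rst(w)\cap N$, and then $[h,k]\neq1$.
Let $a\in A$ move $v$.
We have $[a,h]=(h^{-1})^ah$, where $(h^{-1})^a\in\rst(v^a)$ commutes with $h$ and $k$.
Therefore $[h,k]=[[a,h],k]$, which lies in $A$ since $h$ and $k$ normalize $A$.
Likewise $[h,k]\in B$.
\end{proof}

\begin{thm}[{\cite[Theorems 3.3 and 3.5]{Garrido}}]
As $A$ runs through the non-trivial basal subgroups of $G$, the groups $\bigcap_{g\in G}\N(A)^g$ form a basis at the identity for the congruence topology, and the groups $\R(A)^G$ form one for the branch topology.
\end{thm}

\begin{proof}
Given $A$, choose a vertex $v\in T$ that it moves, say in the $m$th layer.
If $g$ fixes $v$, then $A^g$ also moves $v$, so $A\cap A^g\neq1$ by Lemma~\ref{meet}, and $A^g=A$ as $A$ is basal.
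Thus $\St(v)\leq\N(A)$.
Next, $A$ moves every vertex of $T_v$.
By Lemma~\ref{meet}, a basal subgroup $B$ with $A\cap B=1$ must fix $T_v$ pointwise, and so is centralized by $\rst(v)$.
Thus $\rst(v)\leq\R(A)$.
It follows that $\St_T(m)\leq\bigcap_g\N(A)^g$ and $\rst_T(m)\leq\R(A)^G$.

Conversely, given $m$, take $v$ in the $m$th layer of $T$ and put $A=\rst(v)$.
This is a non-trivial basal subgroup, and $\N(A)=\St(v)$ by Lemma~\ref{basic}\ref{move}, so $\bigcap_g\N(A)^g=\St_T(m)$.
If $w\in T$ and $T_w\cap T_v=\emptyset$, then $\R(A)$ normalizes $\rst(w)$ and hence fixes $w$.
The remaining vertices outside $T_v$ are the ancestors of $v$, and $\R(A)$ fixes each of these because it fixes the rest of its layer.
Hence $\R(A)\leq\rst(v)$ and $\R(A)^G\leq\rst_T(m)$.
\end{proof}

\end{document}
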